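\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\title[A higher block proof]{A Higher Block Proof of the Closed Image
Characterization of Locally Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B15, 20F50}
\keywords{Linear cellular automata; closed image property; locally finite
groups; infinite alphabets; higher block code}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Jiang Yang: a group that is not locally
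finite carries a cellular automaton with non-closed image over each infinite
alphabet, and a linear one over each infinite-dimensional vector space. Our
automaton checks the overlap conditions of a higher block code whose window is
an infinite, finitely generated subgroup and whose blocks are finitely
supported. One identity then shows that a certain constant configuration lies
in the closure of the image but not in the image. The proof needs no ray in a
Cayley graph, no recursive construction of local preimages, and no extension
of the alphabet.
\end{abstract}

\maketitle

\section{Introduction}

Given a group $G$ and a set $A$, a cellular automaton $A^G\to A^G$ updates
every site of a configuration by one rule, which reads finitely many
neighboring sites. For $G=\mathbb Z$ and finite $A$ these are the sliding block
codes studied by Hedlund \cite{Hedlund}. The automaton is called linear when
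$A$ is a vector space and the rule is linear. The general theory is developed
in \cite{CAG2}.

Our subject is whether the image of such a map is closed in the prodiscrete
topology. It is closed for finite alphabets, by compactness, and for linear
automata with finite-dimensional alphabets \cite[Theorem 8.8.1]{CAG2}.
Ceccherini-Silberstein and Coornaert showed that it is also closed whenever $G$
is locally finite, and they gave linear counterexamples whenever $G$ has an
element of infinite order \cite[Proposition 6.1 and Theorem 1.5]{CeC2011}. The
groups left over are the subject of two questions in \cite{CAG2}.

\begin{problem}[OP-6]\label{prob:op6}
Suppose that $G$ is periodic but not locally finite. Does each infinite set $A$
admit a cellular automaton $A^G\to A^G$ with non-closed image?
\end{problem}

\begin{problem}[OP-7]\label{prob:op7}
For the same groups, does each infinite-dimensional vector space $V$ admit a
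linear cellular automaton $V^G\to V^G$ with non-closed image?
\end{problem}

Yang \cite{Yang} settled both by proving the next three statements. The purpose
of this note is to prove them more simply.

\begin{theorem}[{\cite[Theorem 1.3]{Yang}}]\label{thm:main}
Suppose that the group $G$ is not locally finite.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A$ is any infinite set, then some cellular automaton $A^G\to A^G$ has
non-closed image.
\item If $V$ is any infinite-dimensional vector space over any field $K$, then
some linear cellular automaton $V^G\to V^G$ has non-closed image.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.4]{Yang}}]\label{cor:problems}
Problems~\ref{prob:op6} and~\ref{prob:op7} both have a positive answer.
\end{corollary}

\begin{theorem}[{\cite[Theorem 1.5]{Yang}}]\label{thm:char}
The following properties of a group $G$ are equivalent:
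\begin{enumerate}[label=\textup{(\roman*)}]
\item local finiteness;
\item all cellular automata $A^G\to A^G$ have closed image, for all sets $A$;
\item the same, for all infinite sets $A$;
\item the same, for at least one infinite set $A$;
\item all linear cellular automata $V^G\to V^G$ have closed image, for all
vector spaces $V$ over all fields;
\item the same, for at least one infinite-dimensional vector space $V$ over at
least one field.
\end{enumerate}
\end{theorem}

Here is the idea. Take an infinite subgroup $H\leq G$ with a finite symmetric
generating set $S$. Recode a configuration $f\in V^G$ by storing at each site
$g$ the whole of $f$ on $gH$:
\[
        x(g)(h)=f(gh)\qquad(g\in G,\ h\in H).
\]
Although the window $H$ is infinite, these recodings are recognized by a local
test, namely that the blocks stored at $g$ and $gs$ match for each $s\in S$.
Our automaton outputs the central entry of each block together with the
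mismatches. Now admit only finitely supported blocks as symbols. Then every
finitely supported $f$ can be recoded, while a nonzero constant cannot. Since a
constant is a limit of finitely supported configurations, the image is not
closed.

The closest earlier argument is Yang's, whose automaton is used again by
Castillo-Ramirez \cite[Section 4]{CR} to study reversibility. Yang obtains an
infinite ray in a Cayley graph from K\"onig's lemma and encodes its labels in
the local rule. Local preimages come from a recursively defined sequence of
sets, which is shown to die out, and two transfer propositions then enlarge the
alphabet. In the present proof there is no ray, the local preimages are given
by the formula above, and a dimension count replaces the transfer propositions.

Several ingredients are borrowed. The final contradiction, that a preimage of a
constant would need infinitely many nonzero coordinates in a direct sum, is
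that of \cite[Section 5]{CeC2011} and \cite{Yang}. For a finite window, the
recoding is the classical higher block code \cite[Section 1.4]{LM}.
Propagating overlap conditions along words in the generators is also standard;
see, for instance, \cite[Section 2.3]{CCP}. A countable factor is absorbed into
an infinite alphabet by cardinal arithmetic in \cite[Section 5]{YangRev} as
well. What we add is the use of an infinite window with finitely supported
blocks. No result of these works is assumed in the proofs.

\section{Preliminaries}

\subsection{Cellular automata and closures}

We work in ZFC, as does \cite{Yang}. For sets $A$ and $B$, a map
$\tau\colon A^G\to B^G$ is a \emph{cellular automaton} if
\[
        \tau(x)(g)=\mu\bigl((x(gm))_{m\in M}\bigr)
        \qquad(x\in A^G,\ g\in G)
\]
for some finite \emph{memory set} $M\subset G$ and some \emph{local rule}
$\mu\colon A^M\to B$. It is \emph{linear} if $A$ and $B$ are vector spaces and
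$\mu$ is linear.

The \emph{prodiscrete topology} on $A^G$ is the product of the discrete
topologies. Thus $y$ lies in the closure of $X\subset A^G$ exactly when, on
each finite subset of $G$, it agrees with some member of $X$. Applying a map
$\alpha\colon A\to B$ in every coordinate gives a continuous map
$\alpha^G\colon A^G\to B^G$, which is a homeomorphism if $\alpha$ is bijective.

\subsection{The locally finite case}

A group is \emph{locally finite} if each of its finite subsets generates a
finite subgroup. For completeness we recall why images are closed over such
groups.

\begin{proposition}[{\cite[Proposition 6.1]{CeC2011}}]\label{prop:lf}
Over a locally finite group $G$, all cellular automata $\tau\colon A^G\to A^G$
have closed image.
\end{proposition}

\begin{proof}
A memory set $M$ of $\tau$ generates a finite subgroup. Let $y$ lie in the
closure of the image. For each left coset $C$ of this subgroup, choose
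$x_C\in A^G$ with $\tau(x_C)=y$ on $C$. Let $x$ agree with $x_C$ on $C$, for
every $C$. If $g\in C$, then $gM\subset C$, and so
$\tau(x)(g)=\tau(x_C)(g)=y(g)$. Hence $y=\tau(x)$.
\end{proof}

\section{The higher block construction}\label{sec:construction}

Suppose that $G$ is not locally finite. Fix a finite set $S=S^{-1}\subset G$
generating an infinite subgroup $H$. Every element of $H$ is a product of
elements of $S$; in particular, $H$ is countable. Let $V$ be a nonzero vector
space over a field $K$, and consider the vector spaces
\[
        E=\{u\colon H\to V \mid u\text{ has finite support}\},
        \qquad
        F=V\times E^S.
\]
For $s\in S$, translation gives a linear map $L_s\colon E\to E$, defined by
$(L_su)(h)=u(sh)$. Define $\sigma\colon E^G\to F^G$ by
\begin{equation}\label{eq:sigma}
        \sigma(x)(g)=
        \Bigl(x(g)(1_G),\ \bigl(x(gs)-L_s(x(g))\bigr)_{s\in S}\Bigr).
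\end{equation}
The right side is a fixed linear function of $x(g)$ and the $x(gs)$, so
$\sigma$ is a linear cellular automaton with memory set $\{1_G\}\cup S$. For
$f\in V^G$, we write $(f,0)\in F^G$ for the configuration $g\mapsto(f(g),0)$.

\begin{lemma}[Block identity]\label{lem:block}
Let $x\in E^G$ and $f\in V^G$. Then $\sigma(x)=(f,0)$ if and only if
\begin{equation}\label{eq:block}
        x(g)(h)=f(gh)\qquad\text{for all }g\in G,\ h\in H.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sigma}, the equation $\sigma(x)=(f,0)$ means that
\[
        x(g)(1_G)=f(g)
        \quad\text{and}\quad
        x(g)(sh)=x(gs)(h)
\]
for all $g\in G$, $s\in S$ and $h\in H$. Both equalities follow from
\eqref{eq:block}. Conversely, if they hold and $h=s_1\cdots s_n$ with
$s_i\in S$, then
\[
        x(g)(s_1\cdots s_n)=x(gs_1)(s_2\cdots s_n)=\cdots
        =x(gh)(1_G)=f(gh).\qedhere
\]
\end{proof}

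\section{The image is not closed}

\begin{proposition}\label{prop:nonclosed}
Let $v\in V$ be nonzero. The constant configuration $y\in F^G$ with value
$(v,0)$ lies in $\overline{\sigma(E^G)}\setminus\sigma(E^G)$.
\end{proposition}

\begin{proof}
\emph{There is no preimage.} If $\sigma(x)=y$, then Lemma~\ref{lem:block} gives
$x(1_G)(h)=v$ for all $h\in H$. This is impossible, because $H$ is infinite and
$x(1_G)$ has finite support.

\emph{There are preimages on finite sets.} Let $\Omega\subset G$ be finite, and
let $f\in V^G$ equal $v$ on $\Omega$ and $0$ elsewhere. For each $g\in G$, the
map $h\mapsto f(gh)$ on $H$ is supported in the finite set $g^{-1}\Omega$, so
\eqref{eq:block} defines a configuration $x\in E^G$. By Lemma~\ref{lem:block},
$\sigma(x)=(f,0)$, and this agrees with $y$ on $\Omega$.
\end{proof}

\section{Two identifications of the alphabet}

\subsection{Vector spaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
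Carry out the construction of Section~\ref{sec:construction} with the given
space $V$, whose dimension $\kappa$ is infinite. Then
\[
        \dim E=\aleph_0\cdot\kappa=\kappa,
        \qquad
        \dim F=(1+|S|)\cdot\kappa=\kappa,
\]
so there are linear isomorphisms $\alpha\colon V\to E$ and
$\beta\colon F\to V$. Renaming symbols by means of them gives the linear
cellular automaton
\[
        \tau=\beta^G\circ\sigma\circ\alpha^G\colon V^G\longrightarrow V^G.
\]
Since $\alpha^G$ and $\beta^G$ are homeomorphisms,
Proposition~\ref{prop:nonclosed} shows that the image of $\tau$ is not closed.
\end{proof}

\subsection{Sets}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $V$ be the $\mathbb F_2$-vector space with basis $A$. Its vectors
correspond to the finite subsets of the infinite set $A$, so $|V|=|A|$. Apply
part (b) to $V$, and rename symbols by a bijection $V\to A$.
\end{proof}

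\subsection{The two problems and the equivalences}

\begin{proof}[Proof of Corollary~\ref{cor:problems}]
This is the case of Theorem~\ref{thm:main} in which $G$ is periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Proposition~\ref{prop:lf} gives (i)$\Rightarrow$(ii). The implications
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) and
(ii)$\Rightarrow$(v)$\Rightarrow$(vi) are specializations. Finally,
(iv)$\Rightarrow$(i) and (vi)$\Rightarrow$(i) are the contrapositives of the two
parts of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[Without choice]
Yang \cite[Remark 2.1]{Yang} notes that Theorem~\ref{thm:main} holds in ZF for
sets with a countably infinite subset, and for vector spaces having
$\bigoplus_{n\geq0}K$ as a direct summand. Our automaton gives this too. Carry
out the construction with $V=K$, taking $K=\mathbb F_2$ in the case of sets.
Enumerating the words in $S$ provides countably infinite bases of $E$ and $F$.
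An alphabet $A$ of either kind therefore admits a map $\alpha\colon A\to E$
with a right inverse and an injection $\beta\colon F\to A$, both linear in the
vector space case. Then $\alpha^G$ is onto and $\beta^G$ is continuous and
injective. If $\beta^G\circ\sigma\circ\alpha^G$ had closed image, the preimage
of that image under $\beta^G$, which is $\sigma(E^G)$, would be closed. This
last step is the retract argument of \cite[Proposition 5.2]{Yang}.
\end{remark}

\section{The Grigorchuk example}

The first Grigorchuk group $\mathfrak G$ is an infinite periodic group
generated by four involutions $a,b,c,d$ \cite{Grigorchuk}. Taking
$G=H=\mathfrak G$, $S=\{a,b,c,d\}$ and $V=K$, the space $E$ is the group algebra
$K[\mathfrak G]$, and $L_s$ is left multiplication by $s^{-1}=s$.
Proposition~\ref{prop:nonclosed} then reads as follows.

\begin{corollary}
For any field $K$, the linear cellular automaton over $\mathfrak G$ with memory
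set $\{1,a,b,c,d\}$ and local rule
$K[\mathfrak G]^5\to K\times K[\mathfrak G]^4$ given by
\[
        (u,u_a,u_b,u_c,u_d)\longmapsto
        \bigl(u(1),\ u_a-au,\ u_b-bu,\ u_c-cu,\ u_d-du\bigr)
\]
has non-closed image.
\end{corollary}

\begin{remark}[Why torsion does no harm]
In \cite{CeC2011} and \cite{Yang}, the coordinates of a symbol are indexed by
the natural numbers, and the index moves by one at each step of a path in $G$.
To keep local preimages finitely supported, the path is chosen to leave every
finite set. Here the coordinates are indexed by $H$ itself. A closed path in
the group brings each coordinate back to itself, so the conditions for all
generators can be imposed at once and no path has to be chosen.
\end{remark}

\end{document}
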